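\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\wtTh}{\widetilde\Theta}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Optimal regularity for the degenerate special Lagrangian equation}
\author{Claude}
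\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the interior regularity of the Rubinstein--Solomon solution of the degenerate special Lagrangian equation (DSL), in every branch $c$ and every dimension $n\ge2$. There is a sharp threshold at $|c|=(n-1)\pi/2$.

At and above the threshold, the solution with $C^2$ endpoints is locally $C^{1,1}$ in space-time, and it need not be $C^2$. Below the threshold, the solution is Lipschitz up to the boundary, and in each such branch we construct smooth endpoints for which it is not $C^1$. The $C^{1,1}$ estimate comes from a quantitative strict concavity property of the partial Legendre transform.
\end{abstract}

\section{Introduction}

\subsection{The DSL}

Fix $n\ge2$ and a bounded domain $D\subset\R^n$ whose boundary is smooth with positive definite second fundamental form. Put $\calD=(0,1)\times D$, with coordinates $(t,x)$, and $I_n=\diag(0,1,\dots,1)$. Rubinstein--Solomon \cite{RS} showed that the graphs of $\nabla_xu(t,\cdot)$ form a geodesic of positive Lagrangians of phase $c$ precisely when
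\begin{equation}\label{DSL}
\im\big(e^{-\ii c}\det(I_n+\ii\nabla^2u)\big)=0,\qquad
\re\big(e^{-\ii c}\det(I+\ii\nabla_x^2u)\big)>0.
\end{equation}
They lifted the argument of the first determinant to a real-valued function $\wtTh$, recalled in \eqref{angle}. This splits the DSL into the branches $\wtTh(\nabla^2u)=c$, $|c|<(n+1)\pi/2$.

Write $\theta(A)=\tr\tan^{-1}A$. Throughout, the endpoints satisfy
\begin{equation}\label{pos}
\vp_0,\vp_1\in C^2(\overline D),\qquad |\theta(\nabla^2\vp_i)-c|<\pi/2\ \text{ in } D.
\end{equation}
The main theorem of \cite[Theorem 1.2]{RS} provides a unique viscosity solution $u\in C^0(\overline\calD)$ of
\begin{equation}\label{DP}
\wtTh(\nabla^2u)=c\ \text{ in }\calD,\qquad u=\vp:=(1-t)\vp_0+t\vp_1\ \text{ on }\del\calD.
\end{equation}
It also states that $u$ is Lipschitz in $t$, and locally Lipschitz in all variables when $|c|\ge n\pi/2$. Our aim is to find the true regularity of $u$.

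Later work on \eqref{DP} has concerned convexity. Darvas--Rubinstein \cite{DR2} proved convexity in $t$ and a minimum principle for $c\ge n\pi/2$. Pidaparthy--Rubinstein \cite{PR1}, using \cite{RWN}, extended both to $c\ge(n-1)\pi/2$, and proved joint convexity for $c\ge n\pi/2$. To our knowledge, the questions of differentiability of $u$, and of Lipschitz continuity in $x$ in the lower branches, have remained open.

More is known for related problems. Xu \cite{Xu} constructed Lipschitz geodesics of large phase over a torus. For the mirror equation on a compact K\"ahler manifold, with hypercritical phase, Collins--Yau \cite{CY} obtained $C^{1,\alpha}$ geodesics and Chu--Collins--Lee \cite{CCL} obtained $C^{1,1}$ geodesics. These works rely on global maximum principles, with no lateral boundary. Abja--Dinew \cite{AD} proved local $C^{1,1}$ regularity for geodesics of convex functions.

\subsection{Results}

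Call the branch $c$ \emph{outer} if $|c|\ge(n-1)\pi/2$, and \emph{inner} otherwise. The outer branches are thus the top two and the bottom two.

\begin{theorem}\label{Main}
Assume \eqref{pos}, and let $u$ solve \eqref{DP}.
\begin{enumerate}
\item In every inner branch, $u\in C^{0,1}(\overline\calD)$.
\item In every outer branch, $u\in C^{0,1/2}(\overline\calD)\cap C^{1,1}_{\rm loc}(\calD)$. For each compact $K\subset D$ there is a constant $C$ such that
\[
|\nabla_x^2u|\le C,\qquad |u_{tt}|\le \frac{C}{t(1-t)}\qquad\text{a.e. on }(0,1)\times K.
\]
\item In every outer branch, if moreover $\vp_0,\vp_1\in C^3(D)$, then $u\in C^{1,1}([0,1]\times K)$ for each compact $K\subset D$.
\end{enumerate}
\end{theorem}

So in the outer branches the weak geodesic consists of locally Lipschitz Lagrangian graphs, and the equation in \eqref{DSL} holds almost everywhere. The next result shows that the threshold and both interior regularity classes are optimal.

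\begin{theorem}\label{Sharp}
Let $D$ be a ball. In each case below there are endpoints satisfying \eqref{pos} with the stated property.
\begin{enumerate}
\item In every inner branch: $\vp_i\in C^\infty(\overline D)$, $\vp_1-\vp_0$ has compact support in $D$, and for some $t\in(0,1)$ the function $u(t,\cdot)$ is not differentiable along a sphere in $D$.
\item In every outer branch: the $\vp_i$ are quadratic polynomials and $u\notin C^2(\calD)$.
\item In every outer branch: the $\vp_i$ are quadratic polynomials and $u\notin C^{0,1}(\overline\calD)$. If $|c|>(n-1)\pi/2$, then $u\notin C^{0,\alpha}(\overline\calD)$ for every $\alpha>1/2$.
\end{enumerate}
\end{theorem}

Singular solutions of the non-degenerate special Lagrangian equation with subcritical phase are due to Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WaY1}. Mooney--Savin \cite{MS} found ones that are not $C^1$. All of these require $n\ge3$, and as stationary solutions of the DSL they have singular endpoints. Part (i) shares with \cite{MS} the idea that non-convexity of the equation forces a corner. Our construction is different, and also works for $n=2$. Concerning part (ii), solutions that are not $C^2$ on the closed domain are announced in \cite[\S1.2]{PR2}, with reference to work in preparation.

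The main difficulty is the bound on $u_{tt}$. By Theorem \ref{Sharp}(iii), even the gradient may blow up at the lateral boundary, so the usual global estimate is unavailable. We work instead with $v_\tau=\min_t(u-t\tau)$, which solves an obstacle problem, and prove that it is strictly concave in $\tau$. Near the contact set this follows from a local maximum principle. Elsewhere, a failure of strict concavity would produce a level set of $u_t$ that is an affine graph over all of $D$. The convexity of $\del D$ excludes this when $n\ge2$. For $n=1$ the estimate is false (Remark \ref{none}).

The last step is by compactness, so our constants are not explicit. We do not determine whether $C^3$ is necessary in Theorem \ref{Main}(iii), nor the best boundary modulus of continuity when $|c|=(n-1)\pi/2$.

\subsection{Organization}

Section \ref{SubSec} collects facts about the subequations. Section \ref{BdrySec} proves the estimates up to the boundary. Section \ref{LegSec} treats the obstacle problems, and Section \ref{ConcSec} proves strict concavity in $\tau$. Section \ref{HessSec} completes the proof of Theorem \ref{Main}. Section \ref{ExSec} proves Theorem \ref{Sharp}.

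\section{The subequations}\label{SubSec}

\subsection{The space-time angle}

Decompose a symmetric $(n+1)\times(n+1)$ matrix $A$ into its time entry $a_{00}$, mixed entries $\vec a_0\in\R^n$, and spatial block $A^+$. Then
\begin{equation}\label{angle}
\wtTh(A)=\begin{cases}
\frac\pi2\sign(a_{00})+\theta\big(A^+-\vec a_0\otimes\vec a_0/a_{00}\big), & a_{00}\ne0,\\
\theta\big(A^+|_{\vec a_0^{\,\perp}}\big), & a_{00}=0,\ \vec a_0\neq0,\\
\frac\pi2+\theta(A^+), & a_{00}=0,\ \vec a_0=0.
\end{cases}
\end{equation}
Here $A^+$ is restricted as a quadratic form. This is \cite[Corollary A.4]{RS}, because the polynomial $\chi_A^\infty(\mu)$ used there equals $\det(A-\mu I_n)$.

Set $\calF_c=\{\wtTh\ge c\}$ and $F_b=\{\theta\ge b\}$. A continuous function is an \emph{$F$-subsolution} if every $C^2$ function touching it from above has Hessian in $F$ at the point of contact. A solution in branch $c$ is an $\calF_c$-subsolution whose negative is an $\calF_{-c}$-subsolution. Thus $u\mapsto-u$ exchanges the branches $\pm c$.

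We use the following facts from \cite{HL} and \cite[Theorem 5.1, \S6, Lemma 8.3]{RS}.
\begin{itemize}
\item The sets $\calF_c$ and $F_b$ are closed, and stable under adding nonnegative matrices.
\item (Comparison.) On any bounded domain, a subsolution minus a solution, both continuous on the closure, attains its maximum on the boundary.
\item If $f$ is an $F_{c-\pi/2}$-subsolution, then $f(x)+t\tau$ is an $\calF_c$-subsolution for all $\tau\in\R$.
\end{itemize}

\subsection{The outer branches}

When treating outer branches we assume, as we may, that $c\ge(n-1)\pi/2$, and we write
\[
b=c-\pi/2\in[(n-2)\pi/2,\,n\pi/2).
\]
We refer to $(n,b)=(2,0)$ as the \emph{linear case}, since then $F_b=\{\tr A\ge0\}$. The set $F_b$ is convex by Yuan \cite{Yu}. We also need the following elementary refinements; compare \cite{Yu,WaY2}.

\begin{lemma}\label{Fb}
Let $A\in F_b$ have eigenvalues $\la_1\ge\dots\ge\la_n$. Then $\tr A\ge0$, and $\la_n\ge-C$ if $b>(n-2)\pi/2$. Outside the linear case:
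\begin{enumerate}
\item $\la_1+2\la_n\ge-C$;
\item if $d\theta_A(A')=0$ and $d^2\theta_A(A',A')=0$ for a symmetric matrix $A'$, then $A'=0$.
\end{enumerate}
Here $C=C(n,b)$.
\end{lemma}

\begin{proof}
The angles $\pi/2-\tan^{-1}\la_i$ are positive, with sum at most $n\pi/2-b\le\pi$. This gives the bound on $\la_n$, and $\la_i+\la_j\ge0$ for $i\ne j$. If $\la_n<0$, superadditivity of $\tan$ on $[0,\pi/2)$ gives
\[
\textstyle\sum_{i<n}1/\la_i\le1/|\la_n|.
\]
The last two inequalities are strict outside the linear case. The displayed one gives (i) for $n\ge3$. For $n=2$ use $\la_1+2\la_2\ge\la_2\ge-C$.

For (ii), diagonalize $A$ and put $s_i=A'_{ii}/(1+\la_i^2)$. Then $\sum s_i=0$, and
\[
-d^2\theta_A(A',A')=2\sum_i\la_is_i^2+\sum_{i\ne j}\frac{(\la_i+\la_j)(A'_{ij})^2}{(1+\la_i^2)(1+\la_j^2)}.
\]
The first sum is positive unless $s=0$. This is clear if $\la_n\ge0$. Otherwise it follows from $s_n^2\le(\sum_{i<n}1/\la_i)\sum_{i<n}\la_is_i^2$.
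\end{proof}

The next lemma is due to \cite{DR2,PR1}.

\begin{lemma}\label{Fc}
The set $\calF_c$ is convex, and $\calF_c$-subsolutions are convex in $t$.
\end{lemma}

\begin{proof}
By \eqref{angle}, $a_{00}\ge0$ on $\calF_c$, which gives convexity in $t$. It also shows that $\calF_c$ is the closure of $\{a_{00}>0,\ A^+-\vec a_0\otimes\vec a_0/a_{00}\in F_b\}$. This set is convex, because $F_b$ is convex and the Schur complement is a concave function of $A$.
\end{proof}

\subsection{Elliptic estimates}

We rely on three known results.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For $b$ as above, a continuous viscosity solution of $\theta(\nabla^2f)=b$ on $B_1$ is smooth. Its derivatives of each order on $B_{1/2}$ are bounded in terms of $n$, $b$, the order, and the oscillation of $f$. This is due to Warren--Yuan \cite{WY1,WY2} and Wang--Yuan \cite{WaY2}.
\item\label{E2} Let $L=\tr(G\nabla^2)$ with $G\ge0$ bounded. If $f\in C^{1,1}$ and $Lf\ge\eps>0$ a.e. near $x$, then $f$ has no local maximum at $x$ \cite{Bo}.
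\item\label{E3} Let $f_k$ be uniformly bounded viscosity supersolutions of $\mathcal M^-(\nabla^2f)\le0$ on a connected open set, where $\mathcal M^-$ is a fixed Pucci operator. If $f_k\ge0$ and $\inf_Kf_k\to0$ for some compact $K$, then $f_k\to0$ locally in measure. If $\min\{f_k,0\}\to0$ in measure, then it does so locally uniformly. These follow from the weak Harnack inequality and the local maximum principle \cite[Theorem 4.8]{CC}.
\end{enumerate}

\section{Estimates up to the boundary}\label{BdrySec}

\begin{prop}\label{Holder}
We have $u\in C^{0,\alpha}(\overline\calD)$, with $\alpha=1$ in the inner branches and $\alpha=1/2$ in the outer branches.
\end{prop}

\begin{proof}
Choose $\rho\in C^\infty(\overline D)$ with $\rho|_{\del D}=0$ and $\nabla^2\rho\ge I$. We claim that
\begin{equation}\label{bar}
|u-\vp|\le C\dist(x,\del D)^\alpha.
\end{equation}

In an inner branch, the Hessians of $\pm\vp+N\rho$ have $a_{00}=0$ and $A^+\ge(N-C)I$. By \eqref{angle}, their angles are at least $(n-1)\tan^{-1}(N-C)$, which exceeds $|c|$ for large $N$. Comparison gives $|u-\vp|\le N|\rho|$.

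In an outer branch, $u\le\vp$ by convexity in $t$. By \eqref{angle}, for a large constant $N$ and all $\eps\in(0,1]$, the function $\vp+N\rho/\eps-\eps t(1-t)$ is a subsolution. So $u\ge\vp-N|\rho|/\eps-\eps$, and optimizing in $\eps$ proves \eqref{bar}.

Now apply the standard translation argument. For $e\in\R^n$, both $u(t,x+e)$ and $u(t,x)$ are solutions on $(0,1)\times(D\cap(D-e))$. At a boundary point of this domain, either $t\in\{0,1\}$, or both $x$ and $x+e$ lie within $|e|$ of $\del D$. So the two solutions differ by at most $C|e|^\alpha$ on the boundary, and hence everywhere. Lipschitz continuity in $t$ is part of \cite[Theorem 1.2]{RS}.
\end{proof}

\section{The partial Legendre transform}\label{LegSec}

In Sections \ref{LegSec}--\ref{HessSec} we have $c\ge(n-1)\pi/2$. Put $g=\vp_1-\vp_0$ and $M=\max|g|$. The subsolutions $\vp_0-Mt$ and $\vp_1-M(1-t)$ lie below $u$. By convexity in $t$, it follows that $|u_t|\le M$. Define
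\[
v_\tau(x)=\min_{t\in[0,1]}\big(u(t,x)-t\tau\big),\qquad\text{so that}\qquad u(t,x)=\max_{|\tau|\le M}\big(v_\tau(x)+t\tau\big).
\]
The function $v_\tau$ is continuous on $\overline D$, and concave in $\tau$ with slopes in $[-1,0]$. It lies below the obstacle $\psi_\tau=\min\{\vp_0,\vp_1-\tau\}$, with equality on $\del D$. Write
\[
\Lambda^0_\tau=D\cap\{v_\tau=\vp_0\},\quad \Lambda^1_\tau=D\cap\{v_\tau=\vp_1-\tau\},\quad \Lambda_\tau=\Lambda^0_\tau\cup\Lambda^1_\tau,\quad \Omega_\tau=D\setminus\Lambda_\tau.
\]

The following duality is due to \cite{DR2} for $c\ge n\pi/2$, and to \cite{PR1} in general. We include a proof for completeness.

\begin{lemma}\label{Env}
The function $v_\tau$ is the largest $F_b$-subsolution in $C^0(\overline D)$ below $\psi_\tau$. On $\Omega_\tau$ it is smooth and $\theta(\nabla^2v_\tau)=b$.
\end{lemma}

\begin{proof}
Since $\calF_c$ is convex, the mollifications $u_\eps$ of $u$ are subsolutions. (This is immediate for the semiconvex sup-convolutions of $u$, and passes to the limit.) Minimize
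\[
u_\eps-\eps\log\big((t-\eps)(1-\eps-t)\big)-t\tau
\]
over $t\in(\eps,1-\eps)$. The result is a smooth function of $x$ whose Hessian is a Schur complement, and so lies in $F_b$ by \eqref{angle}. These functions converge locally uniformly to $v_\tau$. Hence $v_\tau$ is an $F_b$-subsolution.

If $f\le\psi_\tau$ is another one, then $f+t\tau\le u$ by comparison, so $f\le v_\tau$. By maximality and the usual Perron argument, $v_\tau$ is a viscosity solution on $\Omega_\tau$. It is smooth there by \ref{E1}.
\end{proof}

For the Laplacian, the next estimate is \cite[Theorem 2.4]{DR1}.

\begin{lemma}\label{C11v}
For each compact $K\subset D$, the first and second derivatives of $v_\tau$ are bounded on $K$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Write $v=v_\tau$. Let $x\in K\cap\Omega_\tau$ and $d=\dist(x,\Lambda_\tau)$. We first bound $\nabla^2v(x)$. By \ref{E1} we may assume $10d<\dist(K,\del D)$.

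Take $y\in\Lambda_\tau$ with $|x-y|=d$. Let $P$ be the first-order Taylor polynomial at $y$ of whichever of $\vp_0$, $\vp_1-\tau$ touches $v$ there. Set $f=v-P+C_0|\cdot-y|^2$, with $C_0$ to be chosen. Then $f(y)=0$ and $f<C_1d^2$ on $B_{5d}(y)$. We claim that $f\ge-Cd^2$ on $B_{d/2}(x)$.

In the linear case take $C_0=0$. Then $C_1d^2-f$ is positive and superharmonic on $B_{2d}(y)$, and harmonic on $B_d(x)$. The mean value inequalities give the claim.

Otherwise, by Lemma \ref{Fb}(i), choose $C_0$ so that $f$ is a subsolution of $\la_1+2\la_n\ge0$. For $z\in B_{d/2}(x)$, the function $|\cdot-z|^{1/4}$ satisfies $\la_1+2\la_n<0$ away from $z$. Comparing on $B_{3d}(z)\setminus\{z\}$, and using $|y-z|\le3d/2$, we get
\[
0=f(y)\le f(z)+2^{-1/4}\big(C_1d^2-f(z)\big).
\]
This proves the claim.

So $|v-P|\le Cd^2$ on $B_{d/2}(x)$. Rescaling and applying \ref{E1} gives $|\nabla^2v(x)|\le C$. At points of $\Lambda_\tau$, the function $v$ is touched from above by $\vp_0$ or $\vp_1-\tau$. Hence $v$ is locally uniformly semiconcave. It is also subharmonic, by Lemma \ref{Fb}, so its Hessian is locally bounded. The gradient bound follows by interpolation.
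\end{proof}

On $\Omega_\tau$, introduce the linearized operator
\[
L=\tr(G\nabla^2),\qquad G=\big(I+(\nabla^2v_\tau)^2\big)^{-1}.
\]
By Lemma \ref{C11v}, for each compact $K\subset D$ it is uniformly elliptic on $K\cap\Omega_\tau$, independently of $\tau$. Since $F_b$ is convex,
\begin{equation}\label{tangent}
L(f-v_\tau)\ge0\quad\text{a.e. on $\Omega_\tau$, for every $F_b$-subsolution $f\in C^{1,1}_{\rm loc}$.}
\end{equation}

Put $h_\tau=\vp_0-v_\tau\ge0$. By \eqref{pos}, for each compact $K$ there is $\delta>0$ with $\nabla^2\vp_0-4\delta I\in F_b$ on $K$. Therefore, for any $x_0$,
\begin{equation}\label{strict}
L\big(h_\tau-\delta|x-x_0|^2\big)\ge2\delta\tr G\qquad\text{on }K\cap\Omega_\tau.
\end{equation}

\section{Strict concavity of the Legendre transform}\label{ConcSec}

For $|\tau|\le M$ and small $\sigma>0$, write $v=v_\tau$, $v_\pm=v_{\tau\pm\sigma}$, and
\[
S=\frac{v_--v_+}{2\sigma},\qquad w=\frac{2v-v_+-v_-}{2\sigma^2},\qquad T^\pm=S\pm\sigma w=\pm\frac{v-v_\pm}{\sigma}.
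\]
Informally, $\{t=S(x)\}$ is the level set $\{u_t=\tau\}$, and $2w=1/u_{tt}$ along it. The goal of this section is the following estimate.

\begin{theorem}\label{Conc}
For each compact $K\subset D$ there are $C,\sigma_0>0$ such that, whenever $|\tau|\le M$ and $0<\sigma\le\sigma_0$,
\[
S(1-S)+|\nabla S|^2\le Cw\qquad\text{on }K.
\]
\end{theorem}

We prove it in three lemmas. In each, $K\subset D$ is compact, the constants are independent of $\tau$ and $\sigma$, and $\sigma$ is assumed small depending on the constants.

We first record some consequences of the definitions. By concavity, $w\ge0$ and $0\le T^-\le T^+\le1$. In particular $T^+\le2S$. Also,
\begin{equation}\label{contact}
T^-=0\ \text{ on }\Lambda^0_\tau,\qquad T^+=1\ \text{ on }\Lambda^1_\tau.
\end{equation}
Since $v_{-M}=\vp_0$, concavity gives
\begin{equation}\label{hS}
h_\tau\le2MT^+\le4MS.
\end{equation}
By \eqref{tangent},
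\begin{equation}\label{LS}
LT^+\le0\le LT^-,\qquad\text{so}\qquad|LS|\le-\sigma Lw\qquad\text{a.e. on }\Omega_\tau.
\end{equation}
The reflection $t\mapsto1-t$ exchanges $\vp_0$ with $\vp_1$, $\tau$ with $-\tau$, and $S$ with $1-S$. It preserves $w$.

Finally, let $E(x,e)=v_+(x+e)+v_-(x-e)-2v(x)$. By Lemma \ref{C11v}, locally in $D$,
\begin{equation}\label{Taylor}
E(x,e)=-2\sigma^2w(x)-2\sigma\,e\cdot\nabla S(x)+O(|e|^2).
\end{equation}

\subsection{A gradient estimate}

The proof of the first lemma is Bernstein's method with doubled variables, in the spirit of \cite{IL}.

\begin{lemma}\label{Bern}
On $K$ we have $|\nabla S|^2\le C\big(w+\min\{S,1-S\}\big)$.
\end{lemma}

\begin{proof}
By reflection it suffices to prove the bound $C(w+S)$. Fix $r\le1$ with $3r<\dist(K,\del D)$. Let $x_0\in K$ and $\eta=1-|x-x_0|^2/r^2$. For $x\in B_r(x_0)$ and $|e|\le r$, set
\[
q=v_+(x+e)-v_-(x-e),\qquad \Phi=E+q^2-N\frac{|e|^2}{\eta(x)^2}-N'\sigma^2T^+(x),
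\]
where $N,N'\ge8$. The constants $C$ below do not depend on $N$ or $N'$. We claim that $\Phi\le0$ when $N$ and $N'$ are large.

We have $|q|\le2\sigma S(x)+C|e|$ and $S^2\le T^+$. Hence
\[
\Phi\le E+C|e|^2-N|e|^2/\eta^2\le C|e|-N|e|^2/\eta^2.
\]
So if the claim fails, $\Phi$ attains a positive maximum at an interior point $(x,e)$. There $|e|\le C/N$, and thus $|q|<1/2$. If $x\in\Lambda_\tau$, then $E\le C|e|^2$, because $v_\pm\le\psi_{\tau\pm\sigma}$ and $\vp_i\in C^2$. This would give $\Phi\le0$. Hence $x\in\Omega_\tau$.

With $e$ fixed, we have a.e. near $x$
\[
L(E+q^2)=(1+2q)L\big(v_+(\cdot+e)-v\big)+(1-2q)L\big(v_-(\cdot-e)-v\big)+2G(\nabla_xq,\nabla_xq).
\]
By \eqref{tangent} and \eqref{LS}, it follows that $L\Phi\ge C^{-1}|\nabla_xq|^2-CN|e|^2/\eta^4$. So \ref{E2} gives
\[
|\nabla_xq|\le C\sqrt N|e|/\eta^2
\]
at the maximum point. On the other hand, the condition $\nabla_e\Phi=0$ reads
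\[
2Ne/\eta^2=\nabla_xq+2q\big(\nabla v_+(x+e)+\nabla v_-(x-e)\big).
\]
For large $N$, these two relations imply $N|e|/\eta^2\le C\sigma S(x)$. So $|e|$, $|q|$ and $|\nabla_xq|$ are all at most $C\sigma S(x)$. By \eqref{Taylor}, $E\le e\cdot\nabla_xq+C|e|^2$. Therefore $\Phi\le(C-N')\sigma^2T^+(x)$, a contradiction for large $N'$.

Now fix $N$ and $N'$. The claim at $x_0$, together with \eqref{Taylor}, gives
\[
-2\sigma\,e\cdot\nabla S\le C\big(\sigma^2w+\sigma^2S+|e|^2\big)\qquad\text{for }|e|\le r.
\]
Take $e=-\sigma\nabla S(x_0)/C'$ with $C'$ large. This is allowed, since $\sigma\nabla S$ is bounded.
\end{proof}

\subsection{Near the contact set}

\begin{lemma}\label{Near}
There is $\mu>0$ such that $w\ge\mu\min\{S,1-S\}$ at every point of $K$ where $\min\{S,1-S\}\le\mu$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $x_0\in K$ with $S(x_0)\le\mu$. Fix $r<\dist(K,\del D)$, and let $B=B_r(x_0)$. Take $\delta$ as in \eqref{strict} for the closed $r$-neighborhood of $K$, with $\delta r^2\le1$. By Lemma \ref{Bern}, $|\nabla S|^2\le C_1(w+S)$ on $B$. Set $\gamma=\delta/C_1$ and
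\[
\chi(s)=\int_0^s\Big(\gamma\log\frac1{s'+\mu}-N\Big)ds',\qquad \Psi=h_\tau-\delta|x-x_0|^2+\chi(S).
\]
By \eqref{hS}, for any $\mu>0$,
\[
h_\tau+\chi(S)\le\gamma S(1-\log S)-(N-4M)S.
\]
Fix $N$ so large that the right-hand side is at most $\delta r^2$ for $S\in[0,1]$, and nonpositive for $S\ge1/2$. Then $\Psi\le1$ on $B$, while $\Psi\le0$ on $\del B$ and wherever $S\ge1/2$. Next fix $\mu$ so small that $\chi(s)\ge s$ on $[0,\mu]$.

Suppose $\Psi-w/\mu$ has a positive maximum over $\overline B$ at $x$. Then $x\in B$, $w(x)<\mu$ and $S(x)<1/2$. By \eqref{contact}, $x\notin\Lambda_\tau^1$. If $x\in\Lambda^0_\tau$, then $h_\tau=0$ and $S=\sigma w$ at $x$. This gives $\Psi\le\sigma w\sup|\chi'|\le w/\mu$, which is impossible. So $x\in\Omega_\tau$.

Near $x$ we have $w<\mu$, and hence
\[
\chi''(S)\,G(\nabla S,\nabla S)\ge-\gamma C_1\tr G=-\delta\tr G.
\]
Also $\chi'(S)LS-Lw/\mu\ge0$ for small $\sigma$, by \eqref{LS}. Together with \eqref{strict}, this gives $L(\Psi-w/\mu)\ge\delta\tr G$ a.e. near $x$, contradicting \ref{E2}.

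Thus $w(x_0)\ge\mu\Psi(x_0)\ge\mu\chi(S(x_0))\ge\mu S(x_0)$.
\end{proof}

\subsection{Away from the contact set}

\begin{lemma}\label{Away}
For each $\eps>0$ there is $\mu>0$ such that $w\ge\mu$ on $K\cap\{\eps\le S\le1-\eps\}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\tau_k\to\tau$, $\sigma_k\to0$ and $x_k\in K$ with $\eps\le S_k(x_k)\le1-\eps$ and $w_k(x_k)\to0$. A subscript $k$ refers to the parameters $(\tau_k,\sigma_k)$. We pass to subsequences freely.

\smallskip
\emph{Step 1. Locally in $D$, $w_k\to0$ in measure and $|\Lambda_{\tau_k}|\to0$.}

Let $D'\Subset D$ be a connected open set containing $K$. By Lemma \ref{Near}, there are $\eps'\in(0,\eps)$ and $\nu>0$ such that $w_k\ge\nu$ at the points of $D'$ where $S_k\in\{\eps',1-\eps'\}$. Put
\[
O_k=\{x\in D':\ \eps'<S_k<1-\eps',\ w_k<\nu\}.
\]
Then $w_k=\nu$ on $D'\cap\del O_k$. For large $k$ we have $x_k\in O_k$, and $O_k\subset\Omega_{\tau_k}$ by \eqref{contact}. On $O_k$ define
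\[
Z_k=w_k/\nu,\qquad Y_k=\min\{1,S_k+Z_k\},\qquad Y_k'=\min\{1,1-S_k+Z_k\},
\]
and extend all three functions by $1$ to $D'$. They are continuous, with values in $[0,1]$. Where they are less than $1$, they are supersolutions of $L_k$, by \eqref{LS}. So they are viscosity supersolutions of a fixed Pucci operator on all of $D'$.

Since $Z_k(x_k)\to0$, \ref{E3} gives $Z_k\to0$ in measure on $D'$. As $D'$ is arbitrary, Step 1 follows. Note also that $Y_k-S_k$ and $Y_k'-(1-S_k)$ tend to $0$ in measure on $D'$.

\smallskip
\emph{Step 2. The limit $v=v_\tau$ is a smooth solution of $\theta(\nabla^2v)=b$ on all of $D$.}

Suppose $v-\phi$ has a strict minimum in a small ball on which $\phi$ is smooth and $\theta(\nabla^2\phi)>b$. The functions $v_{\tau_k}$ converge uniformly to $v$ and are locally bounded in $C^{1,1}$. By Alexandrov's maximum principle, the subset of the ball where $\nabla^2v_{\tau_k}\ge\nabla^2\phi$ has measure bounded below. But this set lies in $\Lambda_{\tau_k}$, contradicting Step 1. So $v$ is a viscosity solution, and \ref{E1} applies.

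On $\Lambda^i_\tau$ we have $\nabla(\vp_i-v)=0$, while $\nabla^2(\vp_i-v)\neq0$ by \eqref{pos}. Hence each $\Lambda^i_\tau$ is locally contained in a $C^1$ hypersurface. In particular, $\Omega_\tau$ has full measure.

\smallskip
\emph{Step 3. The $S_k$ converge on $\Omega_\tau$ to a single affine function.}

Every compact subset of $\Omega_\tau$ lies in $\Omega_{\tau'}$ for all $\tau'$ near $\tau$. By \ref{E1}, the bounded functions $T_k^\pm$ solve linear equations there, whose coefficients converge smoothly to those of $L$. So $T_k^+$, $T_k^-$ and $S_k$ converge in $C^\infty_{\rm loc}(\Omega_\tau)$. By Step 1 they have a common limit $S_\infty\in[0,1]$, and $LS_\infty=0$.

Expand the equations $\theta(\nabla^2v_{\tau_k\pm\sigma_k})=b$ to second order about $\nabla^2v_{\tau_k}$, and add them. This gives
\[
L_kw_k\to\tfrac12\,d^2\theta_{\nabla^2v}(\nabla^2S_\infty,\nabla^2S_\infty)
\]
locally uniformly on $\Omega_\tau$. By Step 1 and Harnack's inequality, $w_k$ is locally bounded on $\Omega_\tau$. So $w_k\to0$ in $L^1_{\rm loc}(\Omega_\tau)$, and the limit above vanishes.

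\emph{Outside the linear case}, Lemma \ref{Fb}(ii) shows that $S_\infty$ is locally affine on $\Omega_\tau$. To cross $\Lambda_\tau$ we use the following principle.
\begin{quote}
$(*)$ Let $P$ be affine and let $B\Subset D$ be a ball. If $S_\infty-P$ has one sign a.e. in $B$ and vanishes on a nonempty open subset, then it vanishes a.e. in $B$.
\end{quote}
Suppose $S_\infty\ge P$. The second part of \ref{E3} gives $Y_k-P\ge-o(1)$ on compact subsets of $B$. The first part then gives $Y_k-P\to0$ in measure. If $S_\infty\le P$, argue in the same way with $Y_k'-(1-P)$. This proves $(*)$.

Let $X\subset\Lambda_\tau$ be the relatively closed set of points near which $S_\infty$ is not a.e. equal to an affine function. Suppose that near some $y\in X$, the set $X$ lies in a $C^1$ hypersurface $\Sigma$. On the two sides of $\Sigma$, the function $S_\infty$ equals two distinct affine functions $P_+$ and $P_-$. Either $P_+\ne P_-$ at some point of $\Sigma$, or $\Sigma$ lies in the hyperplane $\{P_+=P_-\}$. In both cases, $S_\infty-P_-$ has one sign near some point of $\Sigma$, and vanishes on exactly one side. This contradicts $(*)$.

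Applying this to $y\in X\setminus\Lambda^1_\tau$, we find that $X\subset\Lambda^1_\tau$. Applying it again, we find that $X$ is empty. So $S_\infty$ is affine on $D$.

\emph{In the linear case}, $Y_k$ and $Y_k'$ are superharmonic, so $S_\infty$ extends to a harmonic function on $D$. Conjugate the rotations of the unit disc by a Riemann map. This gives a flow $R_s$ of conformal automorphisms of $D$, smooth on $\overline D$, with generator $\xi$. The function
\[
\tfrac12\big(v_{\tau_k+\sigma_k}\circ R_s+v_{\tau_k-\sigma_k}\circ R_{-s}\big)-Cs^2
\]
is subharmonic. For a suitable $C$ it lies below $\psi_{\tau_k}$, since $\vp_i\in C^2(\overline D)$. By Lemma \ref{Env} it lies below $v_{\tau_k}$.

Take $s=\kappa\sigma_k$ and expand in $s$. Locally this gives $-\kappa\,\xi S_k\le w_k+C\kappa^2$. Let $k\to\infty$, and then let $\kappa\to0$ from both sides. We obtain $\xi S_\infty=0$. A rotation invariant harmonic function on the disc is constant, so $S_\infty$ is affine in this case too.

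\smallskip
\emph{Step 4. The contradiction.}

By Step 2 and \eqref{pos}, the nonnegative function $\vp_0-v$ has no interior maximum. So it is positive somewhere on $\del D$, where $v=\psi_\tau$. Hence, for some $\delta>0$, the relatively open set $\Gamma=\del D\cap\{g<\tau-2\delta\}$ is nonempty.

By concavity in $\tau$,
\[
1\ge S_\infty\ge\frac{v_{\tau-2\delta}-v_{\tau-\delta}}{\delta}.
\]
The right-hand side is continuous on $\overline D$ and equals $1$ on $\Gamma$. So the affine function $S_\infty$ equals $1$ on $\Gamma$. Since $n\ge2$ and $\del D$ is strictly convex, $\Gamma$ lies in no hyperplane. Thus $S_\infty\equiv1$. The reflected argument gives $S_\infty\equiv0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Conc}]
Lemmas \ref{Near} and \ref{Away} give $\min\{S,1-S\}\le Cw$. Now apply Lemma \ref{Bern}.
\end{proof}

\section{Second derivative estimates}\label{HessSec}

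\subsection{The interior estimate}

\begin{proof}[Proof of Theorem \ref{Main}(i) and (ii)]
By Proposition \ref{Holder}, only the second derivative bounds remain.

If $u(\cdot,x)$ had a corner at $t\in(0,1)$, then $\tau\mapsto v_\tau(x)$ would be affine with slope $-t$ on an interval. For suitable $\tau$ and small $\sigma$ we would get $w(x)=0$ and $S(x)=t$, contradicting Theorem \ref{Conc}. So $u_t$ exists on $\calD$. By convexity in $t$, it is continuous.

Fix $(t,x)\in(0,1)\times K$. For small $e$, write $u_t(t,x\pm e)=\tau\pm\sigma$. Then $\sigma\to0$ as $e\to0$. Replacing $e$ by $-e$ if necessary, assume $\sigma\ge0$. If $\sigma>0$, then \eqref{Taylor} and Theorem \ref{Conc} give
\[
u(t,x+e)+u(t,x-e)-2u(t,x)\le E(x,e)\le-2\sigma^2w+C\sigma|e|\sqrt w+C|e|^2\le C'|e|^2.
\]
If $\sigma=0$, the same bound follows from Lemma \ref{C11v}.

Similarly, for small $s>0$, write $u_t(t\pm s,x)=\tau\pm\sigma$. If $\sigma=0$, the second difference in $t$ vanishes. Otherwise $S(x)\in[t-s,t+s]$, and
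\begin{equation}\label{utt}
u(t+s,x)+u(t-s,x)-2u(t,x)\le2s\sigma-2\sigma^2w\le\frac{s^2}{2w}\le\frac{Cs^2}{S(1-S)}.
\end{equation}

These bounds hold at every point. Hence, locally in $x$ and in the sense of distributions, $\nabla_x^2u\le CI$ and $u_{tt}\le C/(t(1-t))$. On the other hand, $u=\max_\tau(v_\tau+t\tau)$, so Lemma \ref{C11v} gives the space-time bound $\nabla^2u\ge-CI$. A nonnegative matrix of measures is controlled by its diagonal. So the mixed derivatives are locally bounded as well.
\end{proof}

\subsection{The estimate at the endpoints}

The proof combines a barrier for mixed derivatives, in the style of \cite{CNS}, with the usual non-degeneracy argument for obstacle problems.

\begin{lemma}\label{End}
If $\vp_0,\vp_1\in C^3(D)$, then for each compact $K\subset D$ there is $\mu>0$ such that $w\ge\mu$ on $K\cap\Omega_\tau$, for all $|\tau|\le M$ and small $\sigma$.
\end{lemma}

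\begin{proof}
Fix $r<\frac12\dist(K,\del D)$.

\emph{Step 1. For $y\in K$ and small $e$, we have $h_{\tau+C|e|}(y+e)\ge h_\tau(y)$.}

Put $U=u-\vp_0$, so that $|U|\le Mt$. By Lemma \ref{C11v}, $U$ is Lipschitz in $x$ on $[0,1]\times B_{2r}(y)$, with a constant $C_1$. On $[0,1]\times B_r(y)$ consider
\[
\tilde u=\vp_0(x)+(1-N|e|)U(t,x+e)-C_1|e|\frac{|x-y|^2}{r^2}-(NM+C_1)|e|t.
\]
Then $\tilde u\le u$ on the boundary of this cylinder. Up to a linear function of $t$, the function $\tilde u$ is the convex combination, with weights $1-N|e|$ and $N|e|$, of $u(t,x+e)$ and
\[
\vp_0(x+e)+\frac{\vp_0(x)-\vp_0(x+e)}{N|e|}-\frac{C_1|x-y|^2}{Nr^2}.
\]
For large $N$ the latter is an $F_b$-subsolution, by \eqref{pos} and because $\vp_0\in C^3$. By Lemma \ref{Fc} and comparison, $\tilde u\le u$. At $x=y$ this gives $U(t,y+e)\le U(t,y)+C|e|t$. Step 1 follows, since $h_\tau=\max_t(t\tau-U)$.

\smallskip
\emph{Step 2. We have $w\ge\mu$ on $K\cap\del\Omega_\tau$.}

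By reflection, consider $x\in K\cap\del\Omega_\tau\cap\Lambda^0_\tau$. There $2\sigma^2w=h_{\tau+\sigma}$. Let $\varrho=\sigma/C_2$ with $C_2$ large, and pick $x'\in\Omega_\tau\cap B_\varrho(x)$. Let $y$ maximize $h_\tau-\delta|\cdot-x'|^2$ over $\overline B_\varrho(x')$. The maximum is positive, so $h_\tau(y)>0$.

If $y\in\Lambda^1_\tau$, then $g(y)<\tau$. Hence $h_{\tau+\sigma}(x)\ge\tau+\sigma-g(x)\ge\sigma/2$. Otherwise $y\in\Omega_\tau$, and \eqref{strict} forces $|y-x'|=\varrho$. Then Step 1, applied on a slightly larger compact set, gives $h_{\tau+\sigma}(x)\ge h_\tau(y)\ge\delta\varrho^2$. In both cases $w(x)$ is bounded below.

\smallskip
\emph{Step 3. Conclusion.}

Let $x_0\in K\cap\Omega_\tau$. By reflection, assume $S(x_0)\le1/2$. Put $O=B_r(x_0)\cap\Omega_\tau\cap\{S<3/4\}$. By \eqref{hS} and Theorem \ref{Conc}, $h_\tau\le Nw$ on $\overline O$ for some constant $N$.

By \eqref{strict} and \eqref{LS}, the function $f=2Nw-h_\tau+\delta|x-x_0|^2$ attains its minimum over $\overline O$ on $\del O$. There $f\ge Nw+\delta|x-x_0|^2$, which is bounded below by a positive constant. This is clear on $\del B_r(x_0)$. It follows from Step 2 on $\del\Omega_\tau$, and from Theorem \ref{Conc} on $\{S=3/4\}$. Since $2Nw(x_0)\ge f(x_0)$, the lemma follows.
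\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(iii)]
In \eqref{utt}, the function $u_t(\cdot,x)$ takes values on both sides of $\tau$. So neither $t=0$ nor $t=1$ minimizes $u(t,x)-t\tau$; that is, $x\in\Omega_\tau$. Lemma \ref{End} then gives $u_{tt}\le C$, and we conclude as before.
\end{proof}

\begin{remark}\label{none}
The assumption $n\ge2$ is necessary. For $n=1$ and $c=\pi/2$, the subsolutions are the convex functions. Take $D=(-1,1)$, $\vp_0=(x+2)^2/2$ and $\vp_1=(x-2)^2/2$. By comparison, $u\ge\frac12+|x+1-2t|$. By convexity, equality holds along $x=2t-1$. So $u\notin C^1(\calD)$.
\end{remark}

\section{Singular solutions}\label{ExSec}

The DSL is invariant under translations and under $u\mapsto r^{-2}u(t,rx)$, so we may choose the ball freely. Two of the examples are rotationally symmetric, a reduction used for smooth geodesics by Solomon--Yuval \cite{SY}.

\subsection{The inner branches}

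\begin{proof}[Proof of Theorem \ref{Sharp}(i)]
Let $m=n-1$, $|c|<m\pi/2$ and $D=B_2(0)$.

\smallskip
\emph{Step 1. The radial equation.}

For $q$ with $c-m\tan^{-1}q\in(0,\pi)$, put $f(q)=-\cot(c-m\tan^{-1}q)$. Consider a $C^2$ function $u(t,r)$, $r=|x|$, with $u_r/r$ in this range. By \eqref{angle}, its space-time Hessian lies in $\calF_c$ if and only if
\[
\nabla^2_{t,r}u\ge\diag\big(0,f(u_r/r)\big).
\]
A function of $r$ alone satisfies the inequality in \eqref{pos} if and only if $u_{rr}>f(u_r/r)$. A calculation gives
\[
f''=\frac{2m(1+f^2)(mf+q)}{(1+q^2)^2}.
\]
Let $\kappa=\tan((c-\gamma)/m)$, so that $f(\kappa)=-\cot\gamma$. As $\gamma\downarrow0$, the number $\kappa$ stays bounded, because the branch is inner. So we can fix $\gamma>0$ with
\[
f''(\kappa)<0,\qquad \beta:=\kappa-f(\kappa)>0.
\]

Put $Q=\kappa r^2/2$. For small $\ell>0$, substitute $u=Q+\beta\ell^2U(t,s)$ and $r=1+\ell s$. The subsolution condition becomes
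\begin{equation}\label{rad}
\nabla^2U\ge\diag\big(0,H(s,U_s)\big),\qquad H(s,p)=\frac1\beta\Big(f\Big(\kappa+\frac{\beta\ell p}{1+\ell s}\Big)-\kappa\Big).
\end{equation}
On $\{|s|\le5,\ |p|\le7\}$, the function $H$ is close to $-1$ and strictly concave in $p$. We choose $\ell$, and then $\eps,\mu,\delta>0$, each small in terms of the previous ones.

\smallskip
\emph{Step 2. The endpoints.}

Let $V_\pm$ solve
\[
V_\pm''=H(s,V_\pm')+\eps,\qquad V_\pm(0)=1,\qquad V_\pm'(0)=\pm1
\]
on $[-5,5]$. These functions are $C^2$-close to $1\pm s-s^2/2$. Let $s_0\approx-1$ and $s_1\approx1$ be the points where $V_+-V_-$ equals $-2$ and $2$, respectively. Set
\[
\overline V=\tfrac12(V_++V_-),\qquad \phi=\overline V-\mu(s-s_0)(s_1-s).
\]
Since $H$ is strictly concave in $p$ and $V_+'\ne V_-'$, for small $\eps$ and $\mu$ we have
\begin{equation}\label{super}
\phi''<H(s,\phi')\qquad\text{on }[s_0,s_1].
\end{equation}

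Define
\[
\underline U(t,s)=\max\{0,\ V_+(s)+1-2t,\ V_-(s)-1+2t\}.
\]
This vanishes for $7/2\le|s|\le5$, and we extend it by zero. As a maximum of subsolutions, $Q+\beta\ell^2\underline U$ is an $\calF_c$-subsolution. Moreover, $\underline U\ge\overline V$ for $|s|\le5$, and $\underline U(i,s_i)=\overline V(s_i)$ for $i=0,1$.

Let $\Phi_i$ be the mollification of $\underline U(i,\cdot)$ at scale $\delta$, using a kernel $\zeta$ that is supported in $[-1,1]$ and positive in the interior. Then
\[
|\Phi_i-\underline U(i,\cdot)|\le7\delta,\qquad |\Phi_i|\le3,\qquad |\Phi_i'|\le7.
\]
We claim that $\Phi_i''>H(s,\Phi_i')$. Each smooth piece of $\underline U(i,\cdot)$ satisfies this inequality with margin $\eps$, so the claim holds away from the finitely many corners. Consider the point $\bar s+\delta y$, $|y|\le1$, where $\bar s$ is a corner with slopes $p_-<p_+$. Put $z=\int_{-1}^y\zeta$. As $\delta\to0$,
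\begin{align*}
\Phi_i'&=(1-z)p_-+zp_++o(1),\\
\Phi_i''&\ge(1-z)H(\bar s,p_-)+zH(\bar s,p_+)+\eps+(p_+-p_-)\zeta(y)/\delta-o(1).
\end{align*}
If $z$ is near $0$ or $1$, the term $\eps$ gives the claim. Otherwise $\zeta(y)$ is bounded below, and the term in $1/\delta$ gives it.

So $\vp_i=Q+\beta\ell^2\Phi_i$ is smooth, satisfies \eqref{pos}, and equals $Q$ outside a thin annulus.

\smallskip
\emph{Step 3. Bounds on the solution.}

By uniqueness, the solution $u$ is radial. Write it as $Q+\beta\ell^2U$. By comparison, $U\ge\underline U-7\delta$.

For small $\ell$, the functions $Q\pm2\beta\ell^2(4-r^2)$ satisfy \eqref{pos}, so they are stationary solutions. Comparison gives $|u-Q|\le8\beta\ell^2\dist(x,\del D)$. Since $Q(x+e)-Q(x)$ is affine, the translation argument of Proposition \ref{Holder} applies to $u-Q$. It yields $|U_s|\le7$.

Hence $U$ satisfies \eqref{rad} in the viscosity sense for $|s|<5$. In particular, $U+s^2$ is convex there. So is $V+s^2$, where $V(s)=\min_tU(t,s)$.

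\smallskip
\emph{Step 4. The corner.}

We have $V\ge\overline V-7\delta$, and $V(s_i)\le\Phi_i(s_i)\le\overline V(s_i)+7\delta$. So $V-\phi$ attains its maximum over $[s_0,s_1]$ at an interior point $s_*$, and this maximum is at least $\mu/2$. The function $V$ is semiconvex and touched from above at $s_*$. It is therefore differentiable there, with $V'(s_*)=\phi'(s_*)$.

Let $J\subset[0,1]$ be the interval on which $U(\cdot,s_*)$ is minimal. For $t\in J$, the function $U(t,\cdot)$ touches $V$ from above at $s_*$. So its derivative at $s_*$, if it exists, is $\phi'(s_*)$.

We claim that $J\subset(0,1)$. Suppose $0\in J$. Then at $s_*$ we have $\Phi_0'=\phi'$ and $\Phi_0-\phi\ge\mu/2$. Since $\Phi_0-\phi=O(\delta)$ on $[s_0,s_0+\delta]$, it follows that $s_*>s_0+\delta$. But then $\Phi_0'(s_*)=V_+'(s_*)+O(\delta)$, while $V_+'-\phi'$ is close to $1$. This is a contradiction. The case $1\in J$ is symmetric.

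Now suppose $U(t,\cdot)$ is differentiable at $s_*$ for every $t\in J$. By \eqref{super}, we can choose $k$ with
\[
\phi''(s_*)<k<H(s_*,\phi'(s_*)).
\]
The subdifferential of the convex function $U+s^2$ is upper semi-continuous. So on a small open rectangle containing $J\times\{s_*\}$, every test function touching $U$ from above has $s$-derivative close to $\phi'(s_*)$. By \eqref{rad}, $U-ks^2/2$ is convex on this rectangle.

For $s$ near $s_*$, the minimum defining $V(s)$ is attained in the rectangle. Hence $V-ks^2/2$ is convex near $s_*$. This is impossible, because $V-\phi$ has a local maximum at $s_*$ and $\phi''(s_*)<k$.

Thus, for some $t\in(0,1)$, the function $u(t,\cdot)$ is not differentiable along $|x|=1+\ell s_*$.
\end{proof}

\subsection{The outer branches}

Let $D=B_1(0)$, $c\ge(n-1)\pi/2$ and $b=c-\pi/2$.

\begin{proof}[Proof of Theorem \ref{Sharp}(ii)]
Take $\vp_i=\kappa_i(r^2-1)/2$, with $\tan(b/n)<\kappa_0<\kappa_1$. These satisfy \eqref{pos}.

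In the sector $b/n<\arg z<\pi/2$ we have $|(n-1)\arg z-b|<\pi/2$. Hence, for $k,r>0$, the equation
\[
\im\big(e^{-\ii b}(r+\ii p)^n\big)=k
\]
defines a smooth function $p(k,r)$ with $r+\ii p$ in the sector, and $\del_kp>0$. Differentiating in $r$ gives
\[
\tan^{-1}\del_rp+(n-1)\tan^{-1}(p/r)=b.
\]
So $p(k,\cdot)$ is the derivative of a radial solution of $\theta=b$. By homogeneity, $p/r$ decreases in $r$. It equals $\kappa_i$ at a radius $r_i(k)$ proportional to $k^{1/n}$, and $r_1<r_0$.

Let $k$ be near the value $k_*$ with $r_0(k_*)=1$, and put $R(k)=\min\{r_0(k),1\}$. Define a radial function $v$ by requiring that $v(1)=0$ and that $v'(r)$ be the median of $\kappa_0r$, $p(k,r)$, $\kappa_1r$. Put $\tau(k)=\vp_1(0)-v(0)$.

Then $v$ is a $C^{1,1}$ $F_b$-subsolution lying below $\psi_{\tau(k)}$. It equals $\psi_{\tau(k)}$ for $r\le r_1$ and for $R\le r\le1$, and it solves $\theta=b$ in between. By Lemma \ref{Env} and comparison, $v=v_{\tau(k)}$.

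Fix $r\in(r_1(k_*),1)$. Differentiating $v$ in $k$ gives
\[
\tau'(k)=\int_{r_1(k)}^{R(k)}\del_kp(k,\varrho)\,d\varrho>0,\qquad
T(k):=-\del_\tau v_\tau(r)=\frac1{\tau'(k)}\int_r^{R(k)}\del_kp(k,\varrho)\,d\varrho\in(0,1).
\]
By Legendre duality, $u_t(T(k),r)=\tau(k)$.

The quantity $T$ is a smooth function of the pair $(k,R)$, with $\del T/\del R=(1-T)\,\del_kp(k,R)/\tau'>0$. Since $R(k)$ has a corner at $k_*$, the two one-sided derivatives of $T(k)$ at $k_*$ differ. If $u_{tt}$ existed at $(T(k_*),r)$, its product with each of them would equal $\tau'(k_*)\ne0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}(iii)]
Take $\vp_0=\kappa|x|^2/2$ with $\kappa>\tan(b/n)$, and $\vp_1=\vp_0+x_1$. The function $v_0=\min_tu$ inherits any modulus of continuity of $u$. On $\del D$ it equals $\kappa/2+\min\{0,x_1\}$.

Let $e_2$ be the second coordinate vector. Since $v_0$ is subharmonic, the Poisson formula gives
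\[
v_0((1-d)e_2)\le v_0(e_2)-C^{-1}d\log(1/d)
\]
for small $d$. So $u$ is not Lipschitz on $\overline\calD$.

If $c>(n-1)\pi/2$, then $v_0$ is semiconvex on $\overline D$, by Lemma \ref{Fb}. Apply this to the chord with endpoints $\pm se_1+\sqrt{1-s^2}\,e_2$ to get
\[
v_0\big(\sqrt{1-s^2}\,e_2\big)\le v_0(e_2)-s/2+Cs^2.
\]
The midpoint of the chord lies within $s^2$ of $e_2$. So no H\"older exponent larger than $1/2$ is possible.
\end{proof}

\end{document}
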